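\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amssymb,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\red}{red}
\newcommand{\fmod}{\mathrm{mod}\text{-}}
\newcommand{\proj}{\mathrm{proj}\text{-}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Ko}{\mathrm{K}_0}
\newcommand{\R}{\mathbb{R}}
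\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\oT}{\overline{\mathcal{T}}}
\newcommand{\oF}{\overline{\mathcal{F}}}

\title{Limits of chambers in silting theory with applications to the limiting walls of an algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the cones of codimension one that arise as limits of chambers in the wall and chamber structure of an arbitrary finite-dimensional algebra. If the algebra has $l$ simple modules, each such cone is spanned by a two-term presilting complex with $l-2$ summands and one further ray. This gives a bijection between these limiting walls and the limiting rays of the $\tau$-tilting reductions with two simple modules. The proof rests on a linear bound for the dimension of the brick labelling a wall of the $g$-vector fan. We also show, with no tameness assumption, that one of the two numerical torsion pairs on a limiting wall is given by a homotopy colimit of classical silting complexes or a homotopy limit of classical cosilting complexes.
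\end{abstract}

\section{Introduction}

Let $A$ be a finite-dimensional algebra with $l$ simple modules. King's stability divides the space $\Ko(\proj A)\otimes_{\mathbb Z}\R\simeq\R^l$ into walls and chambers \cite{Bridgeland,BST}. By \cite{Asai,BST}, the chambers are the interiors of the cones $\C(T)$ spanned by the $g$-vectors of the summands of two-term silting complexes $T$. When there are infinitely many chambers they accumulate, and the cones at which they accumulate do not belong to the $g$-vector fan.

The basic example is the Kronecker algebra, whose chambers converge from both sides to a single ray. Laking and Zvonareva \cite{LZ} set out to explain such limiting walls by silting theory. They attach a large silting object to every nested sequence of silting objects. For tame algebras they combine this with the density theorem of \cite{PY} to describe all numerical torsion pairs $(\oT_\theta,\F_\theta)$. This leaves open which limiting walls an algebra can have, and whether the construction reaches them when the algebra is wild.

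The geometry of these limits has been studied in special cases. Paquette \cite{Paquette} considers accumulation points for hereditary algebras. Hanson, Igusa, Kim and Todorov \cite{HIKT} describe the neighbourhood of the limiting wall of a tame hereditary algebra, and Akagi and Chen \cite{AC} compute limits for cluster-cyclic exchange matrices of rank three.

In this paper a \emph{limiting wall} is a cone of dimension $l-1$ which is the limit of a sequence of distinct chambers (Definition \ref{DefLimit}). There is an evident source of them. If $U$ is a two-term presilting complex with $l-2$ summands, then its $\tau$-tilting reduction $A_U$ has two simple modules, and a limiting ray of $A_U$ can be joined to the cone of $U$. Our main result says that there is no other source, for any algebra.

\begin{theorem*}[\ref{ThmWalls}]
Let $A$ be a finite-dimensional algebra over an algebraically closed field. Every limiting wall of $A$ has the form
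\[
C=\C(U)+\R_{\geq 0}\,\theta,
\]
where $U$ is a two-term presilting complex with $l-2$ summands and $\theta$ lies outside the $g$-vector fan. This gives a bijection between the limiting walls of $A$ and the pairs consisting of such a complex $U$ and a limiting ray of $A_U$. The cone $C$ lies in the stability space of a non-zero module if and only if this ray is rational.
\end{theorem*}

Thus an infinite sequence of chambers which loses only one dimension in the limit has a subsequence in which all but two summands stay fixed. The reason is the following estimate. The volume of a parallelepiped spanned by $l-1$ vectors can be as large as the product of their lengths, but on a wall of the $g$-vector fan it is controlled by the longest vector alone.

\begin{theorem*}[\ref{ThmBound}]
Let $U=U_1\oplus\dots\oplus U_{l-1}$ be a basic two-term presilting complex and let $B$ be the brick labelling the wall $\C(U)$. Then
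\[
\big\|[U_1]\wedge\dots\wedge[U_{l-1}]\big\|\;\leq\;\dim_k B\;\leq\;2\dim_kA\cdot\max_i\big\|[U_i]\big\|.
\]
\end{theorem*}

The input for this estimate is the realisation of $c$-vectors by bricks that are quotients or submodules of $\tau$-rigid modules and their translates \cite{DIJ,Semibricks}. Schroll and Treffinger \cite{ST} used $c$-vectors in a related way to produce bricks of large dimension.

Next we return to the question of \cite{LZ}. Their construction needs a nested sequence, and we show that near a limiting wall one always exists.

\begin{theorem*}[\ref{ThmSilt} and \ref{CorSilt}]
Let $\xi$ lie in the relative interior of a limiting wall $C=\C(U)+\R_{\geq0}\theta$. Then one of the following holds.
\begin{enumerate}
\item The class $\oT_\xi$ is given by a two-term silting object $T$ which is a homotopy colimit of compact two-term silting complexes. The compact objects of $\Add(T)$ are precisely those of $\add U$.
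\item The class $\oF_\xi$ is given by a two-term cosilting object which is a homotopy limit of two-term cosilting complexes in $\K^b(\mathrm{inj}\text{-}A)$.
\end{enumerate}
\end{theorem*}

Theorem \ref{ThmSilt} applies more generally to every TF equivalence class of codimension one whose relative interior is approached by chambers and lies outside the $g$-vector fan.

Our results in higher codimension are partial, and we should say where they stop. For a limit of chambers with $r$ fixed summands and dimension $r+d$ we expect $r+2d\leq l$, in analogy with Katok's bound on the number of ergodic measures of a flow on a surface \cite{Katok}. In Section \ref{SecApp} we prove this only when $l-r\leq4$ or when the growing summands grow at the same rate. The most important open problem about these limits is Demonet's conjecture that an infinite $g$-vector fan misses a rational point; see \cite{MP} for its present state. We were not able to settle it.

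\section{Preliminaries}

\subsection{Notation}

We fix a basic finite-dimensional algebra $A$ over an algebraically closed field $k$, with $l\geq2$ simple modules, and we put $a=\dim_kA$. We write $D$ for the $k$-dual and $\nu$ for the Nakayama functor. The classes of the indecomposable projective modules and of the simple modules are dual bases of $\Ko(\proj A)$ and $\Ko(\fmod A)$. We declare both bases orthonormal and write $\|\cdot\|$ for the resulting norms, also on exterior powers. For $\eta\in\R^l=\Ko(\proj A)\otimes\R$ and a module $M$, the pairing of $\eta$ with $[M]$ is denoted by $\eta(M)$.

Until Section \ref{SecSilt}, all presilting and silting complexes are basic two-term complexes in $\K^b(\proj A)$. For a two-term complex $X$ we put
\[
X^+=H^0(X),\qquad X^-=H^{-1}(\nu X).
\]
If $X=X_1\oplus\dots\oplus X_t$ is presilting with indecomposable $X_i$, then $\C(X)$ and $\C^\circ(X)$ consist of the non-negative and of the positive linear combinations of the $g$-vectors $[X_i]$. The \emph{$g$-vector fan} is formed by the cones $\C(X)$.

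\subsection{Two-term silting complexes}\label{SecSiltPre}

We use the following facts from \cite{AIR}.

\begin{itemize}
\item[(S1)] A presilting complex is determined by its $g$-vector. It has at most $l$ indecomposable summands and can be completed to a silting complex. The $g$-vectors of the summands of a silting complex form a basis of $\Ko(\proj A)$.
\item[(S2)] The two terms of a minimal presilting complex have no common summand. In particular, $\C(X)$ lies in a closed orthant.
\item[(S3)] A presilting complex $U$ with $l-1$ summands has exactly two completions. They can be written as $U\oplus X$ and $U\oplus Y$ with a triangle $X\to U'\to Y\to X[1]$, where $U'\in\add U$.
\item[(S4)] For two-term complexes $X,Y$ and a module $M$ we have
\[
\Hom(X,M[1])\simeq D\Hom(M,X^-),\qquad \Hom(X,Y[1])\simeq D\Hom(Y^+,X^-).
\]
If $T$ is silting, then $(\Fac T^+,\Sub T^-)$ is a torsion pair in $\fmod A$.
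\end{itemize}

Let $T=T_1\oplus\dots\oplus T_l$ be silting. The heart of the associated t-structure on $\D^b(\fmod A)$ has $l$ simple objects $L_1,\dots,L_l$. Each of them lies in $\Fac T^+$ or in $(\Sub T^-)[1]$. The space $\Hom(T_i,L_j[n])$ is $k$ for $i=j$ and $n=0$, and is zero otherwise \cite{KY,BY}. Hence the \emph{$c$-vectors} $c_i=[L_i]$ form the basis dual to $[T_1],\dots,[T_l]$. We write $B_i$ for the brick with $L_i=B_i$ or $L_i=B_i[1]$. It is the brick labelling the wall of $\C(T)$ opposite to $T_i$.

\subsection{Numerical torsion pairs}

Each $\eta\in\R^l$ defines torsion pairs $(\oT_\eta,\F_\eta)$ and $(\T_\eta,\oF_\eta)$ in $\fmod A$ \cite{BKT}. A module lies in $\T_\eta$ if $\eta$ is positive on its non-zero factor modules, and in $\F_\eta$ if $\eta$ is negative on its non-zero submodules. The classes $\oT_\eta$ and $\oF_\eta$ are defined by the weak inequalities. The $\eta$-semistable modules are those in $\oT_\eta\cap\oF_\eta$. The \emph{stability space} of a module is the closed cone of all $\eta$ for which it is semistable.

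For a fixed module $M$, the conditions $M\in\T_\eta$ and $M\in\F_\eta$ are open in $\eta$, and the conditions $M\in\oT_\eta$ and $M\in\oF_\eta$ are closed. Both torsion classes grow with the coordinates of $\eta$, and $\oT_\eta\subseteq\T_{\eta+s[A]}$ for $s>0$. Two vectors are \emph{TF equivalent} if they define the same two torsion pairs. The equivalence classes are convex cones, and the class of $0$ is $\{0\}$.

\begin{itemize}
\item[(N1)] For presilting $X$, the cone $\C^\circ(X)$ is a TF equivalence class, on which $\T_\eta=\Fac X^+$ and $\F_\eta=\Sub X^-$ \cite{Yurikusa}, \cite[Section 3]{Asai}.
\item[(N2)] The TF equivalence classes of dimension $l$ are the chambers $\C^\circ(T)$ with $T$ silting. Every rational vector outside the chambers has a non-zero semistable module \cite[Section 3]{Asai}.
\end{itemize}

\subsection{Reduction}\label{SecRed}

For a presilting complex $U$ consider the convex cones
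\[
N_U=\{\eta\mid U^+\in\T_\eta,\ U^-\in\F_\eta\},\qquad
\overline N_U=\{\eta\mid U^+\in\oT_\eta,\ U^-\in\oF_\eta\}.
\]
The first is open and is a union of TF equivalence classes. The second is closed, and $N_U+\overline N_U\subseteq N_U$. By (N1), $\C^\circ(X)\subseteq N_U$ whenever $U\in\add X$. We recall the converse, which is due to Asai \cite{Asai}.

\begin{lemma}\label{LemNU}
If $X$ and $U$ are presilting and $\C^\circ(X)$ meets $N_U$, then $U\in\add X$.
\end{lemma}

\begin{proof}
By (N1) we have $U^+\in\Fac X^+$ and $U^-\in\Sub X^-$. Let $T$ be any completion of $X$. By (S4) we get $\Hom(T,U[1])=0=\Hom(U,T[1])$, so $U\in\add T$ by (S1). An indecomposable summand of $T$ outside $\add X$ can be exchanged by (S3), which gives a completion of $X$ not containing it. Hence $U\in\add X$.
\end{proof}

Suppose now that $U$ has $l-2$ summands. The category $\W_U=(U^+)^\perp\cap{}^\perp(U^-)$ is wide and is equivalent to $\fmod A_U$ for an algebra $A_U$ with two simple modules \cite{Jasso}. Evaluation on the two simple objects of $\W_U$ defines a linear surjection
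\[
\pi\colon\R^l\longrightarrow\Ko(\proj A_U)\otimes\R\simeq\R^2 .
\]
It is defined over $\mathbb Q$ and its kernel is the span of $\C(U)$. By \cite{Jasso} and \cite[Section 4]{Asai}, it has the following properties.

\begin{itemize}
\item[(R1)] There is a bijection $T\mapsto\red T$ from the completions of $U$ to the silting complexes over $A_U$, and $\pi(\C^\circ(T))=\C^\circ(\red T)$.
\item[(R2)] The map $\pi$ induces a bijection from the TF equivalence classes in $N_U$ to the TF equivalence classes of $A_U$.
\end{itemize}

\section{A linear bound on the walls of the $g$-vector fan}

In this section we show that the $g$-vectors spanning a wall must be nearly linearly dependent as soon as two of them are long. For a presilting complex $U=U_1\oplus\dots\oplus U_{l-1}$ we measure the size of the wall $\C(U)$ by
\[
\vol(U)=\Big\|\frac{[U_1]}{\|[U_1]\|}\wedge\dots\wedge\frac{[U_{l-1}]}{\|[U_{l-1}]\|}\Big\|.
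\]

\begin{theorem}\label{ThmBound}
Let $U=U_1\oplus\dots\oplus U_{l-1}$ be presilting, numbered so that $[U_{l-1}]$ is the longest of the $g$-vectors $[U_i]$. Let $B$ be the brick labelling $\C(U)$. Then
\[
\big\|[U_1]\wedge\dots\wedge[U_{l-1}]\big\|\leq\dim_kB\leq2a\,\|[U_{l-1}]\|,
\qquad\text{and so}\qquad
\vol(U)\leq\frac{2a}{\|[U_1]\|\cdots\|[U_{l-2}]\|}.
\]
\end{theorem}

We first need to bound a $c$-vector by the $g$-vector with the same index. The first assertion of the next lemma is known \cite{DIJ,Semibricks}; we include the short argument.

\begin{lemma}\label{LemC}
Let $T=T_1\oplus\dots\oplus T_l$ be silting. If $c_i=[B_i]$, then $B_i$ is a factor module of $T_i^+$. If $c_i=-[B_i]$, then $B_i$ is a submodule of $T_i^-$. In both cases
\[
\|c_i\|\leq\dim_kB_i\leq a\,\|[T_i]\|.
\]
\end{lemma}

\begin{proof}
Suppose that $L_i=B_i$. A non-zero map $T_i\to B_i$ induces a non-zero map $T_i^+\to B_i$; let $I$ be its image. Both $I$ and $B_i/I$ lie in $\Fac T^+$, so $0\to I\to B_i\to B_i/I\to0$ is exact in the heart. As $B_i$ is simple there, $I=B_i$.

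Suppose that $L_i=B_i[1]$. By (S4) there is a non-zero map $B_i\to T_i^-$. Its kernel $K$ and its image $I$ lie in $\Sub T^-$, so $0\to K[1]\to B_i[1]\to I[1]\to0$ is exact in the heart. Hence $K=0$.

Write $T_i=(P^{-1}\to P^0)$ as a minimal complex. By (S2), every indecomposable projective module occurs in $P^0$ and in $P^{-1}$ with multiplicity at most $\|[T_i]\|$. So $P^0$ and $\nu P^{-1}$ have dimension at most $a\|[T_i]\|$. Since $T_i^+$ is a factor module of the former and $T_i^-$ is a submodule of the latter, the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmBound}]
Take the completions $U\oplus X$ and $U\oplus Y$ and the triangle from (S3). Then
\[
[X]+[Y]=\sum_{i=1}^{l-1}m_i[U_i]
\]
with integers $m_i\geq0$. Let $c_1,\dots,c_{l-1},c$ be the basis dual to $[U_1],\dots,[U_{l-1}],[X]$, so that $c=\pm[B]$. The matrix of $g$-vectors has determinant $\pm1$. Therefore the coordinates of $c$ are, up to sign, the maximal minors of $([U_1],\dots,[U_{l-1}])$. This gives the first inequality.

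The basis dual to $[U_1],\dots,[U_{l-1}],[Y]$ is
\[
c_1+m_1c,\quad\dots,\quad c_{l-1}+m_{l-1}c,\quad -c.
\]
Suppose that $m_i\geq1$ for some $i$. We apply Lemma \ref{LemC} to the summand $U_i$ in each of the two completions. It shows that, for each of $c_i$ and $c_i+m_ic$, the absolute values of the coordinates add up to at most $a\|[U_i]\|$. Taking the difference we get $m_i\dim_kB\leq2a\|[U_i]\|$.

If all $m_i$ vanish, then $Y\simeq X[1]$. So $X$ is an indecomposable projective module, and Lemma \ref{LemC} gives $\dim_kB\leq a$. This proves the second inequality in both cases. Dividing by the product of the $\|[U_i]\|$ gives the bound on $\vol(U)$.
\end{proof}

\begin{corollary}\label{CorFinite}
For every $\varepsilon>0$ there is a finite set of presilting complexes with $l-2$ summands such that every wall $\C(U)$ with $\vol(U)\geq\varepsilon$ has the cone of one of them as a face.
\end{corollary}

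\begin{proof}
Non-zero lattice vectors have length at least $1$. So Theorem \ref{ThmBound} gives $\|[U_i]\|\leq2a/\varepsilon$ for $i\leq l-2$. By (S1) this leaves finitely many possibilities for $U_1\oplus\dots\oplus U_{l-2}$.
\end{proof}

\section{Limits of chambers of codimension one}

In this section we classify the limiting walls. Let us first make the notion precise.

\begin{definition}\label{DefLimit}
A sequence of pairwise non-isomorphic silting complexes $T_m=T_m^1\oplus\dots\oplus T_m^l$ \emph{converges} if, for each $i$, the vectors $[T^i_m]/\|[T^i_m]\|$ converge to some $u_i$. Its \emph{limit} is the cone $\sum_i\R_{\geq0}u_i$. A limit of dimension $l-1$ is a \emph{limiting wall}. For $l=2$ we call it a \emph{limiting ray}.
\end{definition}

Every infinite set of silting complexes contains a convergent sequence. By (S1) the product $\prod_i\|[T_m^i]\|$ tends to infinity, and its inverse is the norm of the wedge of the normalised $g$-vectors. So $u_1\wedge\dots\wedge u_l=0$, and limiting walls are the limits of the largest possible dimension.

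\begin{theorem}\label{ThmWalls}
Let $C$ be a limiting wall of $A$.
\begin{enumerate}
\item There are a presilting complex $U$ with $l-2$ summands and a vector $\theta$ outside the span of $\C(U)$ such that $C=\C(U)+\R_{\geq0}\theta$. Every sequence with limit $C$ has a subsequence consisting of completions of $U$.
\item The intersection of $C$ with the $g$-vector fan is $\C(U)$. In particular, $C$ determines $U$.
\item The relative interior $C^\circ$ of $C$ is a TF equivalence class.
\item The assignment $C\mapsto(U,\pi(C))$ is a bijection from the limiting walls of $A$ to the pairs $(U,\rho)$, where $U$ is presilting with $l-2$ summands and $\rho$ is a limiting ray of $A_U$.
\item If $\pi(C)$ is rational, then $C$ lies in the stability space of a non-zero module. Otherwise no non-zero module is semistable at any point of $C^\circ$.
\end{enumerate}
\end{theorem}

Before the proof we describe the limit of a sequence in which $l-2$ summands are fixed.

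\begin{lemma}\label{LemFixed}
Let $T_m=U\oplus X_m\oplus Y_m$ be a convergent sequence, where $U=U_1\oplus\dots\oplus U_{l-2}$. Then $\|[X_m]\|$ and $\|[Y_m]\|$ tend to infinity, and the directions of $[X_m]$ and $[Y_m]$ converge to the same unit vector $\theta\in\overline N_U$. Moreover, there are linear forms $c_1,\dots,c_{l-2}$ on $\R^l$ such that
\[
c_i([U_j])=\delta_{ij},\qquad c_i(\theta)=0,\qquad c_i\geq0\text{ on }\overline N_U,\qquad c_i>0\text{ on }N_U.
\]
In particular, the limit $\C(U)+\R_{\geq0}\theta$ is a limiting wall.
\end{lemma}

\begin{proof}
If $[X_m]$ were bounded along a subsequence, then by (S1) one complex $X$ would occur infinitely often. Then $U\oplus X$ would have infinitely many completions, contradicting (S3). The same applies to $Y_m$.

By Lemma \ref{LemC}, the $c$-vector of $T_m$ dual to $U_i$ has length at most $a\|[U_i]\|$. We may therefore pass to a subsequence on which it is a constant $c_i$, for every $i\leq l-2$. By Lemma \ref{LemC} again, $c_i$ is either the class of a non-zero factor module of $U^+$ or minus the class of a non-zero submodule of $U^-$. This gives the two inequalities.

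Now $[X_m],[Y_m]$ is a basis of the lattice
\[
\Pi=\{\eta\in\Ko(\proj A)\mid c_1(\eta)=\dots=c_{l-2}(\eta)=0\},
\]
which does not depend on $m$. So $\|[X_m]\wedge[Y_m]\|$ is constant while both lengths tend to infinity. It follows that the two limit directions are parallel. By (S2) they lie in a common orthant, so they are the same vector $\theta$. It satisfies $c_i(\theta)=0$ for all $i$, and hence is not in the span of $\C(U)$. Finally, the closed set $\overline N_U$ contains every $\C(T_m)$, so it contains $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmWalls}]
(1) and (2). Let $(T_m)$ have limit $C$. Some $l-1$ of the vectors $u_i$ are linearly independent. The corresponding walls of the cones $\C(T_m)$ then have volume bounded away from zero. By Corollary \ref{CorFinite}, after passing to a subsequence and renumbering we have $T_m=U\oplus X_m\oplus Y_m$ with $U$ fixed. Lemma \ref{LemFixed} gives $C=\C(U)+\R_{\geq0}\theta$.

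Let $\xi=t\theta+\sum_it_i[U_i]$ with $t>0$ and $t_i\geq0$, and suppose that $\xi\in\C^\circ(V)$ for a presilting complex $V$. The set $N_V$ is an open neighbourhood of $\xi$. For large $m$ it therefore contains
\[
t\,\frac{[X_m]}{\|[X_m]\|}+\sum_it_i[U_i]\in\C(U\oplus X_m).
\]
By Lemma \ref{LemNU}, $V\in\add(U\oplus X_m)$ for all large $m$. As $\|[X_m]\|\to\infty$, this forces $V\in\add U$. Then $\xi$ lies in the span of $\C(U)$, a contradiction. This proves (2). It also shows that $U$ does not depend on the sequence, which completes (1).

(3) We have $C^\circ=\C^\circ(U)+\R_{>0}\theta\subseteq N_U+\overline N_U\subseteq N_U$. Let $\xi\in C^\circ$. By (2), (R1) and (R2), the vector $\pi(\xi)$ does not lie in a chamber of $A_U$. By (N2) its TF equivalence class is then the open ray $\R_{>0}\pi(\theta)$. So (R2) shows that the class of $\xi$ consists of the vectors
\[
\eta=t\theta+\sum_it_i[U_i]\in N_U\qquad\text{with }t>0.
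\]
For such a vector $t_i=c_i(\eta)>0$ by Lemma \ref{LemFixed}. Hence this class is $C^\circ$.

(4) The cones $\C(\red T_m)$ are pairwise distinct and are spanned by $\pi([X_m])$ and $\pi([Y_m])$. Since $\pi(\theta)\neq0$, they converge to $\pi(C)=\R_{\geq0}\pi(\theta)$. So the assignment is well defined.

Let $\rho$ be a limiting ray of $A_U$. We lift a sequence with limit $\rho$ to completions of $U$ by (R1), and pass to a convergent subsequence. By Lemma \ref{LemFixed} its limit is a limiting wall, which is sent to $(U,\rho)$. This proves surjectivity.

Suppose that $C=\C(U)+\R_{\geq0}\theta$ and $C'=\C(U)+\R_{\geq0}\theta'$ have the same image under $\pi$. By (3) and (R2), their relative interiors are the same TF equivalence class. So $C=C'$.

(5) The hyperplane spanned by $C$ is the preimage of the line spanned by $\pi(C)$. Hence it is rational exactly when $\pi(C)$ is. In that case $C^\circ$ contains a rational vector, which has a non-zero semistable module $M$ by (2) and (N2). By (3), the stability space of $M$ contains $C^\circ$, and hence $C$. Conversely, a non-zero module which is semistable at one point of $C^\circ$ is semistable on all of $C^\circ$. Its dimension vector is then an integral normal vector of $C$.
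\end{proof}

\section{Silting and cosilting objects on a limiting wall}\label{SecSilt}

In this section we pass to the unbounded derived category $\D(A)$. For a silting object $S$ we write $(\U_S,\V_S)$ for its t-structure, where $\U_S=\{X\mid\Hom(S,X[>0])=0\}$. Recall that $\Add(S)=\U_S\cap{}^\perp(\U_S[1])$, see \cite[Section 2.3]{LZ}. For a cosilting object $E$ we write $\V^E$ for its coaisle. We use the following results of Laking and Zvonareva.

\begin{theorem}[{\cite[Theorems 3.4 and 4.4]{LZ}}]\label{ThmLZ}
If $T_0,T_1,\dots$ are two-term silting objects with decreasing aisles, then they can be replaced by equivalent ones forming a direct system whose homotopy colimit is a two-term silting object with aisle $\bigcap_m\U_{T_m}$. If $E_0,E_1,\dots$ are two-term cosilting objects with decreasing coaisles, then they can be replaced by equivalent ones forming an inverse system whose homotopy limit is a two-term cosilting object with coaisle $\bigcap_m\V^{E_m}$.
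\end{theorem}

If $T$ is a compact two-term silting complex, then $\U_T\cap\fmod A=\Fac T^+$ and $\V_T\cap\fmod A=\Sub T^-$. By Serre duality, $\nu T[-1]$ is a two-term cosilting complex with the same t-structure as $T$.

\begin{setup}\label{Set}
Let $\xi$ be a vector outside the $g$-vector fan which is the limit of vectors $\xi_m\in\C^\circ(T_m)$, with $T_m$ compact two-term silting. Assume that $\xi$ lies on a hyperplane $H$ in which all vectors close to $\xi$ are TF equivalent to $\xi$.
\end{setup}

\begin{theorem}\label{ThmSilt}
In Setup \ref{Set}, one of the following holds after passing to a subsequence.
\begin{enumerate}
\item The aisles $\U_{T_m}$ decrease, and the silting object $T$ given by Theorem \ref{ThmLZ} satisfies $\U_T\cap\fmod A=\oT_\xi$. A compact object lies in $\Add(T)$ if and only if it lies in $\add T_m$ for almost all $m$.
\item The coaisles $\V_{T_m}$ decrease, and the cosilting object $E$ given by Theorem \ref{ThmLZ} for the complexes $\nu T_m[-1]$ satisfies $\V^E\cap\fmod A=\oF_\xi$.
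\end{enumerate}
\end{theorem}

\begin{proof}
By (N1), no $\xi_m$ is TF equivalent to $\xi$. We claim that $[A]\notin H$. Otherwise $\xi-s[A]$ and $\xi+s[A]$ are TF equivalent to $\xi$ for small $s>0$. By monotonicity so is every vector lying coordinatewise between them, and this includes $\xi_m$ for large $m$.

We can therefore write $\xi_m=\xi_m'+s_m[A]$ with $\xi'_m\in H$ and $\xi'_m\to\xi$. For large $m$ the vector $\xi_m'$ is TF equivalent to $\xi$, so $s_m\neq0$. We pass to a subsequence of such $m$ on which $s_m$ has constant sign.

Suppose that $s_m>0$. Then
\[
\oT_\xi=\oT_{\xi'_m}\subseteq\T_{\xi_m}=\Fac T_m^+ ,
\]
and hence $T_m^-\in\F_\xi$. This condition is open, so $T_m^-\in\F_{\xi_n}=\Sub T_n^-$ for all large $n$. By (S4) we get $\Hom(T_m,T_n[1])=0$, that is, $\U_{T_n}\subseteq\U_{T_m}$. So the aisles decrease along a subsequence. A module in $\bigcap_m\Fac T_m^+$ lies in every $\oT_{\xi_m}$, hence in $\oT_\xi$. Thus $\U_T\cap\fmod A=\oT_\xi$.

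If $X\in\add T_m$ for almost all $m$, then $X\in\U_T$ and $\Hom(X,\U_T[1])=0$, so $X\in\Add(T)$. Conversely, let $X\in\Add(T)$ be compact. For a simple module $S$ we have $\Hom(X,S[n])=0$ unless $n\in\{0,1\}$, so $X$ is two-term. It is presilting, and $\Hom(T_m,X[1])=0$ for all $m$ because $X\in\U_T$. Moreover $\Hom(X,\oT_\xi[1])=0$, which means $X^-\in\F_\xi$ by (S4). As above, $\Hom(X,T_m[1])=0$ for large $m$. For these $m$ we get $X\in\add T_m$ from (S1).

Suppose now that $s_m<0$. Then $\Fac T_m^+=\oT_{\xi_m}\subseteq\T_{\xi_m'}=\T_\xi$. By openness, $T_m^+\in\Fac T_n^+$ for all large $n$, so $\U_{T_m}\subseteq\U_{T_n}$. Hence the coaisles decrease along a subsequence. The inclusion $\Fac T_m^+\subseteq\T_\xi$ gives $\oF_\xi\subseteq\Sub T_m^-$. A module in $\bigcap_m\Sub T_m^-$ lies in every $\oF_{\xi_m}$, hence in $\oF_\xi$. Thus $\V^E\cap\fmod A=\oF_\xi$.
\end{proof}

\begin{corollary}\label{CorSilt}
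Let $C=\C(U)+\R_{\geq0}\theta$ be a limiting wall and let $\xi\in C^\circ$. Then Theorem \ref{ThmSilt} applies to $\xi$ with a sequence of completions of $U$. In case (1), the compact objects of $\Add(T)$ are exactly those of $\add U$.
\end{corollary}

\begin{proof}
By Theorem \ref{ThmWalls}, $C$ is the limit of a sequence $T_m=U\oplus X_m\oplus Y_m$, and $C^\circ$ is a TF equivalence class outside the $g$-vector fan. So Setup \ref{Set} holds with $H$ the span of $C$. By Lemma \ref{LemFixed}, the only indecomposable summands common to almost all $T_m$ are those of $U$.
\end{proof}

\section{Application: Hereditary algebras and limits of smaller dimension}\label{SecApp}

Theorem \ref{ThmWalls} gives a complete list of limiting walls whenever the algebras $A_U$ are known. Let $A$ be the path algebra of an acyclic quiver. Then $\W_U$ is a perpendicular category, so $A_U$ is hereditary \cite{GL}. It is therefore the path algebra of a quiver with two vertices and $w$ parallel arrows, for some $w=w(U)\geq0$. Let $S_1,S_2$ be the simple objects of $\W_U$.

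\begin{corollary}\label{CorHer}
Let $A$ be the path algebra of an acyclic quiver, and let $U$ be presilting with $l-2$ summands. The number of limiting walls with face $\C(U)$ is $0$ if $w\leq1$, is $1$ if $w=2$, and is $2$ if $w\geq3$. Their normal vectors are
\[
[S_1]+\lambda[S_2],\qquad\text{where }\lambda^2-w\lambda+1=0,
\]
and every limiting wall of $A$ arises in this way.
\end{corollary}

\begin{proof}
For $w\leq1$ the algebra $A_U$ has finitely many silting complexes. For $w\geq2$ its chambers form the preprojective and the preinjective sequence. Their labelling bricks converge in direction to the vectors $(1,\lambda)$ with $\lambda^2-w\lambda+1=0$, and the chambers converge to rays orthogonal to these vectors. Now apply Theorem \ref{ThmWalls}(4).
\end{proof}

We turn to limits of arbitrary dimension, over an arbitrary algebra. Let $(T_m)$ converge to a cone $C$. After passing to a subsequence, each summand $T_m^i$ is either constant or has $\|[T_m^i]\|\to\infty$. Let $r$ be the number of constant summands and put $d=\dim C-r$.

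\begin{proposition}\label{PropHigher}
With this notation the following hold.
\begin{enumerate}
\item If $d\geq2$, then $\dim C\leq l-2$. Consequently $r+2d\leq l$ whenever $l-r\leq4$.
\item Suppose that $\limsup_m\log\|[T^i_m]\|/\log\|[T^j_m]\|\leq\kappa$ for all non-constant summands $T^i_m$ and $T^j_m$. Then $d\leq\kappa(l-r-d)$. In particular, $r+2d\leq l$ if $\kappa=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $\dim C=l-1$, then $r=l-2$ by Theorem \ref{ThmWalls}(1) and Lemma \ref{LemFixed}, so $d=1$. This proves the first claim. For $d\leq1$ the inequality $r+2d\leq l$ follows from $\dim C\leq l-1$. For $d\geq2$ and $l-r\leq4$ it follows from $d\leq l-r-2$.

(2) The $g$-vectors of the constant summands are linearly independent. Extend their indices to a set $I$ of size $r+d$ for which the vectors $u_i$, $i\in I$, are linearly independent. Let $N_m$ be the least length of the $g$-vector of a non-constant summand of $T_m$, and let $c_m^j$ be the $c$-vectors of $T_m$. Complementary minors of a unimodular matrix and of its inverse agree up to sign. With Lemma \ref{LemC} this gives, for some $\varepsilon>0$ and all large $m$,
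\[
\varepsilon N_m^{\,d}\leq\Big\|\bigwedge_{i\in I}[T_m^i]\Big\|=\Big\|\bigwedge_{j\notin I}c^j_m\Big\|\leq\prod_{j\notin I}a\,\|[T_m^j]\|\leq N_m^{(\kappa+o(1))(l-r-d)}.
\]
Since $N_m\to\infty$, the claim follows.
\end{proof}

The product of $d$ Kronecker algebras and $r$ copies of $k$ has a limit with $r+2d=l$. So the inequality $r+2d\leq l$ cannot be improved. We do not know whether it holds without the extra hypotheses.

\begin{example}
Let $A$ be the path algebra of the acyclic quiver of type $\widetilde A_2$, so that $l=3$. Let $R_1,R_2$ be the projective presentations of the simple regular modules in the tube of rank two, and put $\theta=[R_1]+[R_2]$. The perpendicular categories of $R_1$ and $R_2$ are equivalent to the module category of the Kronecker algebra. Those of all other indecomposable presilting complexes are of finite type. By Corollary \ref{CorHer} there are exactly two limiting walls, namely
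\[
\R_{\geq0}[R_1]+\R_{\geq0}\theta\qquad\text{and}\qquad\R_{\geq0}[R_2]+\R_{\geq0}\theta .
\]
Their union is the stability space of the simple homogeneous modules. Each of the two cones is approached by chambers from both sides. On the $i$-th cone, case (1) of Theorem \ref{ThmSilt} gives a large silting object whose only indecomposable compact summand is $R_i$.
\end{example}

\end{document}
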